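\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{The size of diagrams realizing the Wirtinger number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blair, Kjuchukova, Velazquez and Villanueva proved that the least Wirtinger number of a diagram of a link $L$ is the bridge number $\beta(L)$. We prove that this minimum is attained by a diagram with at most $C\beta(L)^2c(L)$ crossings, where $c(L)$ is the crossing number and $C$ is a universal constant. We also prove that this bound is optimal, up to the constant, over the whole range of the two parameters. In particular, $O(c^3)$ crossings always suffice to exhibit the bridge number of a link of crossing number $c$, and the exponent $3$ cannot be lowered.
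\end{abstract}
\maketitle

\section{Introduction}

This paper answers a quantitative form of a question of Blair, Kjuchukova, Velazquez and Villanueva \cite[Question 3.1]{BKVV}:

\begin{quest}
How many crossings does a link diagram need in order for its Wirtinger number to equal the bridge number of the link?
\end{quest}

We recall the terms. Suppose that some strands of a diagram $D$, the \emph{seeds}, have been colored. A \emph{coloring move} applies at a crossing where the over-strand and one under-strand are colored, and it colors the other under-strand. The \emph{Wirtinger number} $\omega(D)$ is the least number of seeds from which all of $D$ can be colored. We write $c(D)$ for the number of crossings of $D$, and $c(L)$ and $\beta(L)$ for the crossing number and bridge number of a link $L\subset S^3$. The main theorem of \cite{BKVV} states that
\begin{equation}\label{source}
\beta(L)=\min\{\omega(D): D \text{ is a diagram of } L\}.
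\end{equation}
It has since been extended to virtual links \cite{Pon} and to more general coloring moves \cite{BKP}.

Equation \eqref{source} does not say where, among the infinitely many diagrams of $L$, the minimum occurs. In \cite{BKVV}, a link has \emph{Property M} if the minimum occurs at a diagram with $c(L)$ crossings, and this is verified there for prime knots through $12$ crossings. Blair, Kjuchukova and Ozawa \cite{BKO} found minimal crossing diagrams whose Wirtinger number is far above the bridge number, but conjectured that every knot has Property M. We are not aware of an earlier polynomial upper bound, or superlinear lower bound, for the following quantity in terms of $c(L)$.

\begin{defn}
Let $c_\omega(L)$ be the least number of crossings in a diagram $D$ of $L$ with $\omega(D)=\beta(L)$.
\end{defn}

\begin{thm}[Main Theorem]\label{main}
There is a universal constant $C$ for which the following hold.
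\begin{enumerate}
\item Every link $L$ satisfies $c_\omega(L)\le C\beta(L)^2c(L)$. That is,
\[
\beta(L)=\min\{\omega(D): D \text{ is a diagram of } L,\ c(D)\le C\beta(L)^2c(L)\}.
\]
\item For all integers $2\le b\le c$ there is a link $L$ with $\beta(L)\le b$, $c(L)\le c$ and $c_\omega(L)\ge b^2c/C$.
\end{enumerate}
\end{thm}

Thus links of bounded bridge number have Property M up to a constant factor. For links in general even this weak form fails, and we obtain the exact order of growth.

\begin{cor}\label{cubic}
For $c\ge 2$, the maximum of $c_\omega(L)$ over links with $c(L)\le c$ lies between two positive constant multiples of $c^3$.
\end{cor}

The upper bound comes from a statement about triangulations.

\begin{thm}\label{tri}
If $L$ lies in the $1$-skeleton of a simplicial triangulation of $S^3$ with $t$ tetrahedra, then $c_\omega(L)\le C\beta(L)^2(t+\beta(L))$ for a universal constant $C$.
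\end{thm}

Related results are King's bound, exponential in $t^2$, on the crossing number of such a link \cite{King}, and Lackenby and Purcell's comparison of triangulation complexity with translation length for surface bundles of fixed genus \cite{LP}. For the braid index there is a quantitative theorem of Ito \cite{Ito}.

Our proof of Theorem~\ref{tri} starts from thin position \cite{ST,HS} and almost normal surfaces \cite{Rub,Sto,Wil}. We do not bound the weights of these surfaces. Instead we equip them with minimal spanning trees, which agree wherever two sheets are parallel; the choice is in the spirit of Gaboriau's independent generators \cite{Gab}. The lower bound uses the Masur--Minsky theory of the curve complex. Its mechanism is related to the exponential distortion of point-pushing subgroups found by Broaddus, Farb and Putman \cite{BFP}.

\section{Proof of the main theorem}

We first show how to draw a diagram of $L$ from a decomposition of $S^3$ into simple regions. Next we extract such a decomposition from a triangulation. We then construct the examples and estimate the size of their diagrams. The letter $C$ denotes a universal constant, which may change from line to line.

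\subsection*{Fans and slabs}
All spheres are transverse to $L$, and the points in which they meet $L$ are \emph{punctures}. A \emph{fan} on a sphere consists of a point, its center, together with an arc from the center to each puncture, these arcs being otherwise disjoint. Fans are considered up to isotopy fixing the punctures.

\begin{defn}
Let $B\subset S^3$ be a ball with boundary $F=F\times\{0\}$ and collar $F\times[0,3]$. Take pairwise disjoint disks $d_1,\dots,d_k$ and arcs $a_1,\dots,a_r$ in $F$, where $k,r\ge0$. Suppose that $Z=B\setminus\bigcup\operatorname{int}(d_i\times[1,2])$ meets $L$ in the vertical arcs $(d_i\cap L)\times[0,1]$ and in the arcs $a_j$ with their interiors pushed into $B$. Then $Z$ is a \emph{slab}. Its \emph{outer sphere} is $F$, its other boundary components are its \emph{inner spheres}, and the pushed-in arcs are its \emph{bridges}.

A \emph{slab decomposition} is a finite family of disjoint co-oriented spheres, each carrying a fan, which cuts $S^3$ into slabs with the following properties.
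\begin{enumerate}
\item Either the outer sphere points out of the slab and the inner spheres point in (a \emph{lower} slab), or the reverse holds (an \emph{upper} slab).
\item The fan on the $i$th inner sphere is $\Phi_i\times\{1\}$, with $\Phi_i\subset d_i$.
\item The fan $\Phi$ on $F$ can be isotoped to cross $\bigcup\Phi_i\cup\bigcup a_j$ at most $2|F\cap L|^2$ times.
\end{enumerate}
\end{defn}

\begin{prop}\label{draw}
Suppose a slab decomposition has $2b$ bridges in all, and that $N$ of its slabs meet $L$. Then $L$ has a diagram $D$ with $\omega(D)\le b$ and $c(D)\le 10b^2N$.
\end{prop}

\begin{proof}
Orient $L$. At each puncture it runs either with or against the co-orientation. Vertical arcs preserve this state, bridges of upper slabs change ``with'' to ``against'', and bridges of lower slabs do the opposite. So exactly $b$ bridges lie in upper slabs. Each arc of $L$ on the positive side of a sphere contains one of them, so every sphere has at most $2b$ punctures.

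An \emph{equator} of a fan is a circle through the punctures which bounds a disk containing the rest of the fan in its interior. Given a slab $Z$, draw $\Phi$, the $\Phi_i$ and the $a_j$ on $F$, with $\Phi$ on the outside at each crossing. This is a diagram of a spatial graph whose vertices are the centers of the fans. Removing a small round ball about each vertex leaves a copy of $(Z,Z\cap L)$. To see this, expand the ball at the center of $\Phi$ along $\Phi$ and then over the outside of $B$, and expand the ball at the center of $\Phi_i$ along $\Phi_i$ until it becomes $d_i\times[1,2]$. The circles in which the small balls meet the projection sphere become equators of the fans. We view this diagram from outside $B$ if $Z$ is a lower slab, and from inside if it is an upper slab.

Adjacent slabs are glued by a map which matches equators. If it also matches the hemispheres facing the viewer, we join the two diagrams along the corresponding circles. If not, we insert between them an annulus containing a half twist on all strands, which turns the sphere over. The dual graph of the decomposition is a tree, so the result is a diagram $D$ of $L$ on a sphere, and fewer than $N$ of the half twists are nonempty. Hence $c(D)\le 8b^2N+2b^2N$.

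Take as seeds the strands containing the bridges of upper slabs. Order the slabs so that the positive side of each sphere comes before its negative side. In the diagram of a slab, each over-arc is a seed or continues a strand from an earlier slab, and each under-arc starts at the end of an over-arc. Colors also pass through a half twist, since it is a braid. By induction all of $D$ is colored.
\end{proof}

A fan \emph{avoids} a tree if it meets the tree only at punctures. An \emph{exchange} changes a spanning tree of a graph into another one by adding one edge and deleting one edge.

\begin{prop}\label{exchange}
Consider a connected graph in a sphere $F$ whose vertices include the $p$ punctures. Let $\tau,\tau'$ be spanning trees which are equal or differ by an exchange. Then a fan avoiding $\tau$ and a fan avoiding $\tau'$ can be isotoped to cross at most $2p^2$ times.
\end{prop}

\begin{proof}
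Cutting $F$ along $\tau\cup\tau'$ gives one or two disks, which we regard as round. Each fan can be straightened so that each of its arcs meets each disk in at most one straight segment.
\end{proof}

So an exchange can be carried out at the price of inserting one product slab.

\subsection*{Layerings of a triangulation}
Let $L$ lie in the $1$-skeleton $G$ of a triangulation with $t$ tetrahedra. After a barycentric subdivision, which multiplies $t$ by $24$, we may assume that $L$ is a full subcomplex. On each component of $L$ choose a vertex $v$, and let $\ell$ be the arc formed by the edges of that component which do not contain $v$. Thin regular neighborhoods of the vertices $v$ are the \emph{top balls}. Those of the arcs $\ell$, and of the vertices not on $L$, are the \emph{bottom balls}. These balls are disjoint and have normal boundaries. Let $M$ be the closure of their complement and let $\Gamma=G\cap M$, a union of disjoint arcs.

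A \emph{trivial piece} is a submanifold $V\subset M$ such that $(V,V\cap\Gamma)$ is a boundary connected sum, away from $\Gamma$, of products $(S^2,\text{finite set})\times[0,1]$ and of balls containing at most one unknotted arc. The products are summed along $S^2\times\{1\}$. The spheres $S^2\times\{0\}$ form $\partial_-V$, and the remaining boundary sphere is $\partial_+V$. The components of $V\cap\Gamma$ are \emph{segments}. A segment with both ends on $\partial_+V$ is a \emph{gap}, and the other segments are \emph{vertical}. Each gap has a \emph{bridge disk}, which it cobounds with an arc in $\partial_+V$ and which otherwise misses $\Gamma$.

\begin{defn}
A \emph{layering} is a finite family of disjoint co-oriented spheres in $M$, each called \emph{thick} or \emph{thin}, such that:
\begin{enumerate}
\item the components of $\partial M$ are thin, and point out of the bottom balls and into the top balls;
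\item the family cuts $M$ into trivial pieces $V$, with $\partial_+V$ thick and $\partial_-V$ thin;
\item for each $V$, either $\partial_+V$ points out of $V$ and $\partial_-V$ points in, or the reverse holds;
\item at most $2\beta(L)-2|L|$ gaps lie in $L$, where $|L|$ is the number of components.
\end{enumerate}
A \emph{block} is the union of the two pieces adjacent to a thick sphere.
\end{defn}

\begin{prop}\label{normal}
There is a layering whose thin spheres are normal and whose thick spheres are almost normal. That is, each thick sphere meets the tetrahedra in normal triangles and quadrilaterals, with exactly one exception. The exception is an octagon, or consists of two normal disks joined by a tube parallel to a gap between them.
\end{prop}

This adapts standard arguments, but we need to keep track of condition (4), so a proof is given in the Appendix. Fix such a layering, and let $V$ be a piece with $\partial_+V=H$.

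The components of the intersection of $V$ with the $2$-simplices are its \emph{faces}. A face is a \emph{rectangle}, bounded by two normal arcs and two segments, or a \emph{hexagon}, bounded by three of each. Each $2$-simplex contains at most one hexagon, so all the pieces together have at most $2t$ hexagons. The components of the intersection of $V$ with the tetrahedra are its \emph{cells}, and those of $\partial V$ are \emph{walls}.

If $H$ contains an octagon, then $V$ has one gap $e_0$ with both ends on the octagon. If $H$ contains a tube and $V$ lies outside the tube, let $e_0$ be the gap parallel to it. In both cases $e_0$ has a bridge disk $E_0$ inside a tetrahedron. If $V$ contains the inside of the tube, $e_0$ is not defined.

The gaps of $V$ obey a coloring rule of their own.

\begin{prop}\label{spread}
Color $e_0$, if it is defined. Whenever all but one of the segments of a face are colored, color the last one. When the process stops, the colored segments are exactly the gaps of $V$.
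\end{prop}

\begin{proof}
If all but one of the segments of a face are gaps, then all its normal arcs lie on $H$. So only gaps are colored. We claim that the final coloring has the following property in each cell.
\begin{itemize}
\item[$(*)$] A gap is colored if the walls containing its ends coincide, or are joined by a chain of colored gaps of that cell.
\end{itemize}
Away from a tube, the walls of a cell are (a) two parallel normal disks, (b) four triangles, (c) a quadrilateral and two triangles, or (d) an octagon and two triangles. In each case the segments joining two given distinct walls are connected through rectangles, so they are all colored or all uncolored. In (b) and (c) any three walls meet a common hexagon, so a colored chain can be shortened to a single gap. In (d) no segment joins the two triangles, and $e_0$ is the only segment with both ends on one wall. This proves $(*)$ for these cells. If $V$ lies outside a tube, the tube only merges two walls that are already joined by $e_0$. If $V$ contains the inside of a tube, then nothing is colored. The tube connects two distinct cells of types (a)--(c), so no gap has both ends on one wall. Thus $(*)$ always holds.

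Now let $e$ be any gap. Choose a bridge disk $E$ for $e$ which is transverse to the faces and which, near $e$, lies in a single cell. Disregard the closed curves in which $E$ meets the faces. We show that each arc of intersection has its ends on one normal arc, or on two normal arcs joined by a colored gap of that face.

Argue by induction, starting from the arcs farthest from $e$ in $E$. The arcs cut $E$ into regions. The boundary of a region lies in one cell, and consists alternately of arcs in walls and arcs in faces. Suppose the assertion holds for all but one of the arcs in faces. Then the walls at the ends of the last arc coincide or are joined by a colored chain. If that arc ends on distinct normal arcs, these are joined by a gap, since a face has at most three normal arcs. This gap is colored by $(*)$, which completes the induction. The same reasoning, applied to the region adjacent to $e$, shows that $e$ is colored.
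\end{proof}

We now choose the fans. The normal arcs of the layering that cut off a given corner of a given $2$-simplex form a \emph{stack}. Order the stacks arbitrarily, and order each stack by distance from its corner. This gives a total order on all normal arcs.

The \emph{minimal forest} of a graph with ordered edges consists of the edges whose ends are not joined by a path of smaller edges. It contains a spanning tree of each component. For a sphere $F$ of the layering, let $\tau_F$ be the minimal forest of the graph of normal arcs on $F$. If $F$ contains a tube, this graph has two components, and we add to $\tau_F$ the arc $E_0\cap F$ which joins them. So $\tau_F$ is always a tree containing the punctures. Fix a fan $\Phi_F$ avoiding it.

\begin{prop}\label{piece}
Suppose $V$ has $h$ hexagons, and $g$ gaps that lie in $L$. Then $V$ can be cut into at most $C(1+h+g)$ slabs, with $g$ bridges in all, which satisfy the conditions for a slab decomposition and induce the given co-orientations and fans on $\partial V$.
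\end{prop}

\begin{proof}
\emph{Set-up.} Let $\Pi$ be the graph whose vertices are the segments of $V$ and whose edges are its rectangles. The two normal arcs of a rectangle are consecutive in our order, and distinct rectangles of $V$ share no normal arc. So the edges of $\Pi$ inherit an order. The ends of the segments and the normal arcs of the rectangles form a graph $\widetilde\Pi\subset\partial V$ which double covers $\Pi$.

This cover is trivial. Otherwise a cycle of rectangles would form a M\"obius band with boundary on a sphere of $\partial V$, and capping it off would embed a projective plane in $S^3$. Hence each component of $\widetilde\Pi$ maps to a component of $\Pi$ by an order-preserving isomorphism. The minimal forest $\mathcal W$ of $\widetilde\Pi$ is therefore the preimage of the minimal forest of $\Pi$. Moreover, by the definition of a minimal forest,
\begin{equation}\label{forest}
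\text{for each sphere $F\subset\partial V$, every edge of $\tau_F$ that lies in $\widetilde\Pi$ lies in $\mathcal W$.}
\end{equation}
So at most $3h+1$ edges of $\tau_H$ are not in $\mathcal W$. The forest $\mathcal W\cap H$ has no more edges than $\tau_H$, so at most $3h+1$ of its edges are missing from $\tau_H$. By that many exchanges we pass to a spanning tree containing $\mathcal W\cap H$.

We will move $H$ through $V$ by \emph{slits}. At each stage we have a current piece, whose outer boundary carries a graph, a spanning tree, and a fan avoiding the tree. The initial graph consists of $\tau_H$, all the normal arcs on $H$, and the arc $E_0\cap H$ if it is defined. A slit cuts the current piece open along a disk $\rho$ with $\partial\rho=x\cup\pi$. Here $\pi$ is an embedded edge path in the outer boundary, and the rest of $\rho$ is in the interior. The new outer boundary is obtained by cutting along $\pi$ and inserting a lens, made of two copies of $\rho$ joined along $x$. In the graph, the edges and interior vertices of $\pi$ are doubled, and $x$ becomes an edge.

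Pushing the successive outer boundaries slightly inward, we realize them as nested spheres in $V$. In all our slits the interior of $\pi$ will contain no puncture. The region between two successive spheres is then a slab with one inner sphere. It has one bridge, parallel to $\pi$, if $x\subset L$, and otherwise it is a product.

\emph{The order of the slits.} If $e_0$ is defined, first slit along $E_0$, with $x=e_0$. Then slit along the rectangles of the minimal forest of $\Pi$ in the component of $e_0$, working outward from $e_0$ and taking for $x$ the new gap each time. Next slit along a hexagon exactly two of whose segments have been reached, taking for $x$ the third. Treat the component of that gap in the same way, and continue. By Proposition~\ref{spread}, every gap is reached.

A hexagon that meets $\partial_-V$ has two vertical segments and one gap. In each such hexagon let $x$ be the diagonal joining the outer ends of the vertical segments, and slit along the part between $x$ and the gap. In all these slits $\pi$ has at most five edges.

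Call an edge of $\mathcal W\cap H$ \emph{reserved} if its rectangle has not yet been slit. The reserved edges always form a forest, because regluing the slits sends them injectively to edges of $\mathcal W$. We arrange that they lie in the tree after each slit.

\emph{Case 1: $\rho$ is a rectangle and $x\not\subset L$.} Then $\pi$ consists of two reserved edges with a copy of a gap between them. If this middle edge is not in the tree, the preimage of the tree is a spanning tree of the new graph. If it is in the tree, delete one of its two copies from the preimage. In either case the fan can meet $\pi$ only in the interior of the middle edge. It extends straight across the lens to a fan avoiding the new tree. The sphere and its fan have only moved by an isotopy transverse to $L$, so no additional slab is needed.

\emph{Case 2: any other slit.} There are at most $1+h+g$ of these. By at most five exchanges, make the tree contain $\pi$. After the slit, the preimage of the tree, less one copy of an edge of $\pi$, is a spanning tree. If $x\not\subset L$, the fan is unchanged. If $x\subset L$, delete the two arcs of the fan that end on $\partial\pi$. The slab containing the bridge then satisfies the bound on crossings, since the old fan crosses a parallel copy of the new one at most once for each pair of arcs, and does not cross $\pi$. Finally, restore the reserved edges by at most five exchanges. This uses at most $11$ slabs.

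\emph{The last slab.} Let $F_1,\dots,F_k$ be the components of $\partial_-V$. Each normal arc on $F_i$ is now one side of a rectangle whose opposite side is an edge of the current graph. So the trees $\tau_{F_i}$ are joined by disjoint products $T_i\times[0,1]$ to trees $T_i$ in that graph, and these products contain all the vertical segments. By \eqref{forest}, all edges of the $T_i$ are reserved, except for at most $h$ diagonals. After at most $h$ exchanges, the current tree contains every $T_i$.

The remaining piece is a slab without bridges, in which $d_i$ is a thin neighborhood of $T_i$. The current fan meets $d_i$ only in short arcs ending at punctures. Since $\Phi_{F_i}$ avoids $\tau_{F_i}$, it can be pushed into $d_i$ so that each of its arcs runs less than once around $T_i$. It then crosses each of the short arcs at most once per arc, and the bound on crossings holds. We co-orient all the new spheres in the same direction as $H$.
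\end{proof}

\subsection*{The examples}
Let $S$ be a horizontal plane together with the point at infinity. In a vertical plane draw four disjoint round circles side by side, centered on $S$. Join the lowest points of the first two by an arc with a single minimum, and do the same for the last two. Thicken these two graphs to handlebodies $U_1,U_2$, each the product of a planar neighborhood with an interval. In each $U_i$ draw a Hopf link whose components follow the two circles and clasp at the bottom of the arc, each component having one maximum.

Choose disjoint disks $\Delta_1,\dots,\Delta_4\subset S$, one for each circle, which are the bases of disjoint half-balls containing the four parts of $U_1\cup U_2$ above $S$. Let $Y$ be the four-holed sphere $S\setminus\bigcup\operatorname{int}\Delta_i$. Add a fifth component $J$, disjoint from the $U_i$, which has one maximum and meets $S$ in two points of $\Delta_1$. Now $S$ is a bridge sphere with ten punctures.

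Write $\mathcal C(S)$ for the curve complex of the punctured sphere and $\mathcal C(Y)$ for that of $Y$, which is the Farey graph. A curve $\alpha$ that meets $Y$ essentially has a projection $\pi_Y(\alpha)\in\mathcal C(Y)$, defined up to bounded error. We write $d_Y$ for the distance between projections; it is bounded in terms of the intersection number. The \emph{disk set} of a side of $S$ is the set of curves bounding compressing disks on that side. We use the following results.
\begin{itemize}
\item[(A)] Curve complexes are Gromov hyperbolic, and orbits of pseudo-Anosov maps are quasigeodesics \cite{MM1}.
\item[(B)] If every vertex of a geodesic in $\mathcal C(S)$ meets $Y$ essentially, the projection of the geodesic to $\mathcal C(Y)$ has uniformly bounded diameter \cite[Theorem 3.1]{MM2}.
\item[(C)] Disk sets are quasiconvex in $\mathcal C(S)$ (\cite{MM3} and \cite[Lemma 3.1]{IM}), and there are curves arbitrarily far from a given disk set \cite[Corollary 4.11]{BTY}.
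\item[(D)] If the two disk sets of a $5$-bridge sphere of a link are at distance greater than $10$, then every $5$-bridge sphere of the link is isotopic to it.
\end{itemize}
Statement (D) is due to Tomova for knots \cite{Tom}. For links, \cite[Theorem 4.4]{JT} shows that the second sphere yields a copy of the first after isotopy, compressions and cut-compressions. No compression of either kind can occur, since it would leave only components with fewer than ten punctures.

Let $\gamma=\partial\Delta_1$ and let $\mathcal D$ be either disk set. The point-pushes of one puncture of $J$ form a normal subgroup $P$ of the pure mapping class group, and $P$ contains a pseudo-Anosov map $\psi$ \cite{Kra}. By (A) there is $r$ such that, for every curve $\gamma'$, geodesics from $\psi^{-j}\gamma'$ to $\psi^j\gamma'$ pass within $r$ of $\gamma$ once $j$ is large. So for every pure mapping class $f$, some geodesic between two points $f\psi^{\pm j}f^{-1}\gamma$ of the orbit $P\gamma$ passes within $r$ of $f\gamma$. There are finitely many orbits of curves, so by (C) we can take $f\gamma$ as far from $\mathcal D$ as we like. Quasiconvexity now shows that $P\gamma$ contains curves arbitrarily far from $\mathcal D$.

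We may therefore let a strand of $J$ wind around the other strands, outside the $U_i$, just above $S$ and again just below it, so that both disk sets $\mathcal D^\pm$ are far from $\gamma$. Fix such a choice with both distances greater than $7$, and so large that (B) and (C) make the sets $\pi_Y(\mathcal D^\pm)$ bounded. Fix also a homeomorphism $\varphi$ of $S$ which is supported in $Y$ and is pseudo-Anosov there.

\begin{defn}
Let $L_n$ be the link obtained by cutting along $S$ and regluing by $\varphi^n$, so that the disk sets become $\mathcal D^+$ and $\varphi^n\mathcal D^-$. Let $L_{n,m}$ be obtained from $L_n$ by replacing the Hopf link in each $U_i$ with $m$ copies, lying in disjoint layers of the product $U_i$.
\end{defn}

By (A),
\begin{equation}\label{far}
d_Y(\alpha,\alpha')\ge n/C-C\qquad\text{for all }\alpha\in\mathcal D^+,\ \alpha'\in\varphi^n\mathcal D^-.
\end{equation}
For large $n$, (B) implies that every geodesic between these two sets has a vertex that misses $Y$, and hence passes within distance $1$ of $\gamma=\varphi^n\gamma$. Its length then exceeds $10$. By (D), $S$ is the only $5$-bridge sphere of $L_n$.

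\begin{prop}\label{small}
We have $\beta(L_{n,m})=4m+1$ and $c(L_{n,m})\le C(m+n)$.
\end{prop}

\begin{proof}
The link has $4m+1$ components, and $S$ is a bridge sphere meeting each of them twice. This gives the bridge number.

The union of $Y$ with the domes of the four half-balls is a sphere. It bounds a ball $Q$ above $S$ that misses $U_1\cup U_2$. Since $\varphi$ is supported in $Y$, regluing along $S$ is the same as regluing along $\partial Q$, which meets only the component $J$.

The sets $Q,U_1,U_2$ lie in disjoint balls, and the $U_i$ are unknotted. So, after an isotopy that does not depend on $m$ or $n$, they have disjoint projections of the following form. The ball $Q$ is round. Each $U_i$ is seen from the side, as a rectangle with the layers stacked along its length, and $J$ meets this rectangle only in straight strands through the two holes of $U_i$. In this projection each Hopf link contributes a bounded number of crossings. The regluing inserts the $n$th power of a fixed braid into the strands of $J$ that enter $Q$.
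\end{proof}

Choose one puncture on each of the four components of the Hopf links, and let $\bar S$ be $S$ with the other six punctures filled in. Each $\Delta_i$ contains one chosen puncture, so inclusion identifies $\mathcal C(Y)$ with $\mathcal C(\bar S)$. A curve in $S$ that remains essential in $\bar S$ thus determines two vertices of this graph: its projection to $Y$ and its class in $\bar S$. The next proposition says that, when these two are far apart and the second is held fixed, the first moves exponentially slowly.

\begin{prop}\label{slow}
For each $\kappa$ there is $K$ with the following property. Let $\alpha_0,\dots,\alpha_l$ be curves in $S$, consecutive ones crossing at most $\kappa$ times, which all represent the same vertex $z$ of $\mathcal C(\bar S)$. If $d_Y(\alpha_0,\alpha_l)\ge K$, then $d(\pi_Y(\alpha_0),z)\le K\log(l+2)$.
\end{prop}

\begin{proof}
Make the $\alpha_i$ and $\partial Y$ geodesic in a hyperbolic metric on the punctured sphere $S$. We may assume $\alpha_0\not\subset Y$, since otherwise $\pi_Y(\alpha_0)=z$. Choose components $y$ of $\alpha_0\cap Y$ and $y'$ of $\alpha_l\cap Y$, and list the points $q_1,\dots,q_N$ of $y\cap y'$ in order along $y'$. For large $K$ we have $N\ge3$. For $i<N$ let $\zeta_i$ be the simple closed curve formed by the subarcs of $y$ and $y'$ between $q_i$ and $q_{i+1}$. It does not bound a disk in $Y$, because geodesics form no bigons.

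We claim that for large $K$ the $\zeta_i$ are not all parallel to one boundary circle $\partial\Delta_k$. Suppose they are. They generate the homology of the connected graph $\bigcup\zeta_i$, so the other three disks $\Delta_j$ lie in one complementary region of this graph. Fill in the remaining regions and thicken slightly. This gives a disk $R\supset\Delta_k$ which contains $y\cap y'$ and meets each of $y,y'$ in one arc. Two arcs in the annulus $R\setminus\operatorname{int}\Delta_k$ can be made to cross at most twice by isotopies fixing $\partial R$. This bounds $d_Y(\alpha_0,\alpha_l)$ and proves the claim.

If some $\zeta_i$ is not peripheral in $Y$, call it $\zeta$. Otherwise some $\zeta_i$ and $\zeta_{i+1}$ surround different holes. A neighborhood of their union is then a pair of pants, and we let $\zeta$ be its third boundary curve, which surrounds two holes. In either case $\zeta$ is a vertex of $\mathcal C(Y)$ that crosses $y$ a bounded number of times, so it is at bounded distance from $\pi_Y(\alpha_0)$. It is homotopic to a loop made of subarcs of $\alpha_0$ and at most two subarcs of $\alpha_l$.

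Write $\bar S$ as the quotient of $\mathbb R^2\setminus\mathbb Z^2$ by the maps $x\mapsto\pm x+2v$ with $v\in\mathbb Z^2$, so that $z$ lifts to horizontal lines. For each integer $j$, one lift of $\alpha_i$ separates the rows of $\mathbb Z^2$ of height at most $j$ from the higher rows. Define $u_i$ on $\mathbb R^2$ to be $j+\frac12$ on this lift, and to be $j$ on the strip between lifts that contains row $j$.

Consider the lift of $\alpha_{i+1}$ on which $u_{i+1}=j+\frac12$. Along it, $u_i$ is periodic and passes at most $\kappa$ half-integers in each period. This lift also meets the connected set $\{j\le u_i\le j+1\}$, which contains rows $j$ and $j+1$. So $|u_i-u_{i+1}|\le\kappa+1$ on all lifts of $\alpha_{i+1}$. Since the sublevel and superlevel sets of $u_i$ are connected, $|u_i-u_{i+1}|\le\kappa+2$ everywhere. Hence $|u_0-u_l|\le(\kappa+2)l$.

It follows that $u_0$ varies by at most $2(\kappa+2)l$ along any lift of $\alpha_l$, while it is constant along lifts of $\alpha_0$. The ends of a lift of our loop differ by a translation $(2p,2q)$, where $2|q|$ is the intersection number of $\zeta$ with $z$. This translation changes $u_0$ by $2q$, so $2|q|\le4(\kappa+2)l$. Distance in the Farey graph is at most logarithmic in the intersection number, and the proposition follows.
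\end{proof}

\begin{prop}\label{mixed}
Let $n$ be large, and let $D$ be the vertical projection of an embedding of $L_n$ in which each component has one maximum. If $D$ has $k$ crossings between the two Hopf links, then $n\le C(1+k+\log c(D))$.
\end{prop}

\begin{proof}
Without changing $D$, move the extrema off the crossings, raise the maxima and lower the minima. Apart from short arcs at the top and bottom, the link now consists of ten monotone arcs. We regard them as the motion of ten points in the projection sphere, with height $s$ as time, and we assume that no two of the events described below happen at once. The level spheres are $5$-bridge spheres, so we may identify them with $S$. Choose one moving point on each component of the Hopf links, and use these four points to define $\bar S$.

Let $X$ and $X'$ be the projections of the two Hopf links. Each is a connected graph. Delete points from edges of $X$ so that each component of $X\setminus X'$ becomes a tree. Then delete points of $X\cap X'$ so that all of $X$ becomes a tree $\tau$. At most $c(D)+1$ points are deleted. For generic $s$, let $\alpha_s$ be the boundary of a thin neighborhood of the path in $\tau$ between the two chosen points on $X$. It separates these from the two chosen points on $X'$, so it is essential in $\bar S$.

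The class of $\alpha_s$ in $S$ changes only when a moving point passes a crossing or a deleted point. This happens at most $Cc(D)$ times. At such a moment one puncture moves a short distance, and two paths in a tree meet in a connected set. So the old and new curves cross at most $\kappa$ times, for a universal $\kappa$. Likewise, the first and last curves have bounded intersection with curves surrounding the short arcs at the bottom and top. Those curves lie in the two disk sets. By \eqref{far}, the projections to $Y$ of the first and last curves are at distance at least $n/C-C$.

Next consider an interval of time in which no chosen point passes through $X\cap X'$. We claim that the class of $\alpha_s$ in $\bar S$ is constant on it. The two chosen points on $X$ stay in components $A,A'$ of $X\setminus X'$, which we trim slightly to make them compact. Thicken $A$ and fill in all its complementary regions except the one containing the connected set $X'$. This gives a disk $\hat A$ that misses $X'$. As $X$ is connected, $\hat A$ meets no other component of $X\setminus X'$. Define $\hat A'$ in the same way.

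If $A=A'$, the path lies in $\hat A$, and $\alpha_s$ is isotopic in $\bar S$ to $\partial\hat A$. If $A\ne A'$, the two disks are disjoint and the part of the path outside them is a fixed arc $\eta$. Then $\alpha_s$ is isotopic in $\bar S$ to the boundary of a neighborhood of $\hat A\cup\eta\cup\hat A'$. In both cases this is a fixed curve that no chosen point crosses during the interval, which proves the claim.

List the successive curves as $\alpha_0,\dots,\alpha_N$. Let $x_i=\pi_Y(\alpha_i)$ and let $z_i$ be the class of $\alpha_i$ in $\bar S$. Both sequences take steps of bounded length, and $z_i$ changes at most $2k$ times. Let $\mathcal B$ be the ball about $z_0$ of radius $Ck+K\log(N+2)$, with $K$ as in Proposition~\ref{slow}. If $x_i\notin\mathcal B$, that proposition keeps the later $x_j$ within $K$ of $x_i$ for as long as $z_j$ does not change. So the sequence $(x_i)$ moves a distance at most $C(k+1)$ during any stretch spent outside $\mathcal B$. Apply this before the first visit to $\mathcal B$ and after the last, or to the whole sequence if there is no visit. We obtain
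\[
n/C-C\le d(x_0,x_N)\le \operatorname{diam}\mathcal B+C(k+1)\le C(1+k+\log c(D)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem and of Theorem~\ref{tri}]
\

\textbf{Step I: the upper bounds.} Let $L$ lie in the $1$-skeleton of a triangulation with $t$ tetrahedra. Take the layering of Proposition~\ref{normal} and apply Proposition~\ref{piece} to each piece. Each top or bottom ball is a slab with no inner spheres. If it meets $L$ it has one bridge, whose arc $a_1$ we take in the tree on its boundary, so that the fan does not cross it. We obtain a slab decomposition with at most $2\beta(L)$ bridges.

Every block that meets $L$ contains a hexagon or a gap in $L$. Indeed, suppose it has no hexagon. Then its thick sphere $H$ contains no octagon, so it contains a tube. Let $V$ be the piece outside the tube. Every normal arc on $H$ lies on a rectangle of $V$, and each of the two components of the graph of normal arcs contains an end of $e_0$. So every segment of $V$ is connected to $e_0$ through rectangles, and is a gap. Some segment of $V$ lies in $L$, because $H$ meets $L$.

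There are at most $Ct$ hexagons and at most $2\beta(L)$ gaps in $L$, and $2|L|\le2\beta(L)$ of the balls meet $L$. Hence at most $C(t+\beta(L))$ slabs meet $L$. Proposition~\ref{draw} gives a diagram $D$ with $c(D)\le C\beta(L)^2(t+\beta(L))$ and $\omega(D)\le\beta(L)$. Equality holds by \eqref{source}. This proves Theorem~\ref{tri}.

Now take a diagram of any link $L$ with $c(L)$ crossings. Deleting a component without crossings lowers the bridge number by one, and restoring it as a separate circle costs one seed and no crossings. So we may assume that there are no such components. Then $\beta(L)\le2c(L)$, since the diagram has at most $2c(L)$ strands. Also, $L$ lies in the $1$-skeleton of a triangulation of $S^3$ with at most $Cc(L)$ tetrahedra \cite[Section 7]{HLP}. Theorem~\ref{tri} now gives part (1).

\textbf{Step II: the lower bound.} Let $n\ge m\ge 1$ with $n$ large, and let $D$ be a diagram of $L_{n,m}$ with $\omega(D)=4m+1$. Each component contains exactly one seed. We lift $D$ to an embedding by the construction of \cite[Section 2]{BKVV}. Place the strands at heights that decrease in the order in which they are colored. At a crossing where a move is made, descend to the height of the new strand before passing under. Each component has at most one further undercrossing, and there we let it dip below everything else. After a perturbation, each component has one maximum.

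We claim that $c(D)\ge m^2n/C$. This is clear if $c(D)\ge n^3$, so suppose otherwise. A choice of one Hopf link in $U_1$ and one in $U_2$, together with $J$, gives a sublink isotopic to $L_n$. By Proposition~\ref{mixed}, the two chosen Hopf links cross at least $n/C-1-3\log n\ge n/(2C)$ times. Different choices give different crossings, and there are $m^2$ choices. This proves the claim.

Given $b\le c$, put $m=\lfloor b/C_1\rfloor$ and $n=\lfloor c/C_1\rfloor$. For a suitable constant $C_1$ and all $b$ above some constant $b_0$, Proposition~\ref{small} gives $\beta(L_{n,m})\le b$ and $c(L_{n,m})\le c$, while the claim gives $c_\omega(L_{n,m})\ge b^2c/C$. For $2\le b\le b_0$ use the $(2,c)$ torus link, which has bridge number $2$ and crossing number $c$. This proves part (2).
\end{proof}

\section{Applications and further questions}

\begin{proof}[Proof of Corollary~\ref{cubic}]
The lower bound is part (2) of the Main Theorem with $b=c$. For the upper bound, set aside the components without crossings as in Step I. The remaining link has bridge number at most $2c$, and part (1) applies.
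\end{proof}

Concretely, the links $L_{m,m}$ have diagrams with $O(m)$ crossings, but every diagram whose Wirtinger number equals their bridge number has at least $m^3/C$ crossings. In particular they fail Property M for large $m$. A search for the bridge number by coloring diagrams, as carried out in \cite{BKVV}, may thus be confined to diagrams of cubic size, and in general it cannot stop sooner.

Our upper bound applies to all knots and links. The lower bound counts crossings by passing to sublinks, so it says nothing about knots.

\begin{quest}
Can the links in part (2) of the Main Theorem be taken to be knots?
\end{quest}

We have also made no attempt to optimize the constants. By part (1), the ratio $c_\omega(L)/c(L)$ is bounded on nontrivial links of bridge number $b$.

\begin{quest}
What is the supremum of $c_\omega(L)/c(L)$ over nontrivial $3$-bridge links?
\end{quest}

\section{Appendix: Normalizing a bridge sphere}

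We prove Proposition~\ref{normal}, following the methods of \cite{ST,HS,Rub,Sto}. The \emph{weight} of a sphere is the number of its points on $\Gamma$. A curve on a sphere is \emph{essential} if it has points of $\Gamma$ on both sides. A \emph{compressing disk} misses $\Gamma$ and has essential boundary. Unless stated otherwise, isotopies preserve $\Gamma$. We use three standard properties of trivial pieces \cite{HS}.
\begin{itemize}
\item[(a)] $\partial_-V$ has no compressing disk in $V$.
\item[(b)] A disk in $V$ that misses $\Gamma$ and has boundary on $\partial_+V$ cuts $V$ into two trivial pieces.
\item[(c)] Gluing $\partial_+V'$ to a component of $\partial_-V$ gives a trivial piece.
\end{itemize}

We also need two facts about the triangulation. First, a sphere in $M$ of weight at most $2$ bounds a ball in $M$ that meets $\Gamma$ in at most one unknotted arc. For if the sphere separated the vertices, it would separate those of some tetrahedron and so cross at least three edges. Thus one side contains no vertex. An arc on that side is unknotted, because it lies in the boundary of a $2$-simplex.

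Second, a normal sphere has no compressing disk. Indeed, its dual graph immerses in the dual graph of the triangulation, onto which $S^3\setminus G$ deformation retracts. So the complement of $G$ in the sphere is $\pi_1$-injective.

\medskip
\textbf{Step I: a minimal layering.} Put $L$ in a position with $\beta(L)$ maxima, with each $v$ at a maximum and each $\ell$ a short arc at a minimum. Make the balls small and $G$ generic. Bend the edges outside $L$ so that all edges leave the bottom balls upward and the top balls downward. Now lower the minima and the bottom balls, and raise the maxima and the top balls, along monotone paths missing $G$. A level sphere between them, together with $\partial M$, is a layering.

Among all layerings, choose one for which the nonincreasing list of weights of thick spheres is lexicographically least. None of the modifications below increases the number of gaps in $L$.

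\emph{Every thin sphere has weight at least $3$.} Otherwise it is an interior sphere, and it bounds a ball as above. Delete it and all spheres inside it, which include a thick sphere. By (c) this gives a smaller layering. If the ball contains an arc, that arc already contained a gap.

\emph{Every thick sphere $H$ compresses on both sides.} Suppose it does not compress in the adjacent piece $V$, and let $V'$ be the other adjacent piece. Then $V$ is a product or a ball whose boundary has weight at most $2$. In the second case $\partial_-V'$ is also empty, which is impossible since $\partial M\neq\emptyset$. If $V$ is a product and $\partial_-V$ is interior, then by (c) we can delete both spheres of $\partial V$. So $H$ is parallel to a component of $\partial M$, and does not compress in $V'$ either. The same argument for $V'$ shows that $\partial M$ has only two components, which is false.

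A \emph{disk for $H$} is a compressing disk or bridge disk in an adjacent piece. Its \emph{trace} is its intersection with $H$. We claim:
\begin{equation}\label{si}
\text{the traces of two disks on opposite sides of $H$ meet in $H\setminus\Gamma$.}
\end{equation}
Suppose not. If the two traces share an endpoint, they share only one, as $\Gamma$ has no closed components. Push $H$ across one of the two bridge disks. This cancels the two gaps and lowers the weight by $2$. Each adjacent piece loses one ball summand, so we have a smaller layering.

Otherwise the traces are disjoint. Replacing bridge disks by the frontiers of their neighborhoods, we get disjoint compressing disks $E\subset V$ and $E'\subset V'$. Their boundaries cut $H$ into a disk $R$ bounded by $\partial E$, an annulus $A$, and a disk $R'$ bounded by $\partial E'$. Replace $H$ by disjoint copies of the thick sphere $E\cup A\cup R'$, the thin sphere $E\cup A\cup E'$, and the thick sphere $R\cup A\cup E'$, all co-oriented like $A$. By (b), $E$ and $E'$ cut the block into four trivial pieces. The new pieces are these four, with a collar of the thin sphere summed to each of the two that meet $R$ and $R'$ but not the interior of $A$. Both new thick spheres have smaller weight than $H$. This contradiction proves \eqref{si}.

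\medskip
\textbf{Step II: sweeping across disks.} Let $W$ be the block containing $H$. Let $\Omega$ be either a properly embedded disk in $W\setminus\Gamma$ or, if $\partial W$ is normal, the collection of intersections of $W$ with the $2$-simplices. We show that $H$ can be isotoped in $W$ so that it meets $\Omega$ in no closed curve, and in no arc with both ends on one edge.

Label a transverse position of $H$ by a side of $H$ if some curve or arc of intersection with $\Omega$ is the trace of a disk on that side. Each label occurs, since a compressing disk can be shrunk and carried into $\Omega$ by an ambient isotopy. Join two such positions by a generic isotopy. By \eqref{si}, no position has both labels. The curves and arcs just before and just after a tangency can be made disjoint in $H\setminus\Gamma$, so adjacent positions cannot have opposite labels either. Hence some position has no label.

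In this position no closed curve of intersection is essential. For an innermost essential one would bound a compressing disk, after disk swaps removing the inessential curves inside it. Similarly, an outermost arc with both ends on one edge would give a bridge disk. The inessential closed curves can now be removed by isotopy without changing the arcs, since spheres of weight $0$ bound balls missing $\Gamma$.

\medskip
\textbf{Step III: the thin spheres.} If a thin sphere compressed in $M$, an innermost disk argument would give a compressing disk for a thin sphere inside a single block. By Step II we could make it miss the thick sphere, contrary to (a). Since their weights are at least $3$, the thin spheres have no bridge disks either.

We can therefore isotope them to meet the $2$-simplices in no closed curves. All their arcs are then normal, and all their walls are disks. Suppose the boundary of a wall met an edge twice. In the tree dual to the curves on the boundary of that tetrahedron, the edge would then trace a path that backtracks. This would give a bridge disk. So the thin spheres are normal.

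\medskip
\textbf{Step IV: the thick spheres.} By Step II we may assume that each thick sphere $H$ meets the $2$-simplices only in normal arcs. Call a disk for $H$ \emph{local} if it lies in one tetrahedron and meets the boundary of that tetrahedron at most in a gap.

There is a local disk on each side of $H$. To see this, take a compressing disk on that side which meets the $2$-simplices in as few components as possible. Surgery shows that none of these is a closed curve, or an arc with both ends on one normal arc. If no arcs remain, the disk is local. Otherwise an arc outermost on the disk joins two normal arcs of a face, and these are adjacent to a common gap. The half-disk it cuts off, together with the part of the face between the arc and the gap, can be pushed into a local bridge disk.

By \eqref{si}, the traces of all local disks lie in a single wall $P$ of $H$.

Call a normal curve on the boundary of a tetrahedron \emph{long} if it has more than four arcs. We recall the standard description of these curves. Disjoint long curves are parallel, and a normal curve disjoint from a long one is long or a triangle. On each side of a long curve there is a subarc of an edge with both ends on that curve. A long curve that meets each edge at most twice has eight arcs.

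\emph{Case 1: all walls of $H$ are disks.} Then all local disks are bridge disks, so $\partial P$ is long. In a family of parallel long curves, each extreme curve has a local bridge disk on its outer side. Hence $\partial P$ is the only long curve of $H$. If it met an edge three times, two consecutive gaps on that edge would have bridge disks on opposite sides whose traces share only an endpoint. This contradicts \eqref{si}, so $P$ is an octagon.

\emph{Case 2: some wall of $H$, in a tetrahedron $\sigma$, is not a disk.} Consider the boundary curves of all such walls in $\sigma$. At least two of them are innermost on $\partial\sigma$. Parallel copies of an innermost curve, arbitrarily close to it, bound local compressing disks. By \eqref{si} these disks all lie on one side of $H$, and a local disk $E$ on the other side meets them all. So $E$ is a bridge disk with an end on each innermost curve.

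It follows that there are exactly two innermost curves, and that they are joined by a gap $e_0$. Any further curve under consideration would separate these two and cross the interior of $e_0$, so there is none. Thus $P$ is an annulus, and it is the only wall of $H$ that is not a disk. The disk $E$ shows that $P$ consists of two disks joined by a tube parallel to $e_0$.

Finally, suppose $H$ had a long curve. Of the two outer sides of its parallel family, choose one that is not the region containing $e_0$. A gap on that side with both ends on the extreme curve has a local bridge disk whose trace runs alongside either subarc of the curve between those ends. For one of the two subarcs, this trace misses the core of $P$ and the interior of the trace of $E$. That contradicts \eqref{si}. So all curves of $H$ have three or four arcs, which completes the proof of Proposition~\ref{normal}. \qed

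\end{document}
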